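\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}

\title[Counting frieze patterns]{Counting frieze patterns over the Gaussian integers\\ and other Euclidean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
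We study the number $F_n$ of non-zero frieze patterns of height $n$ over each of the five Euclidean rings of imaginary quadratic integers, among them the Gaussian and the Eisenstein integers. We prove that $F_n$ satisfies a Catalan recursion up to a polynomial factor. If $\mu$ denotes the growth rate, then $\sum_{k\ge n}F_k\mu^{-k}$ lies between $n^{-C}$ and $Cn^{-1/2}$, each $F_n$ equals $\mu^n$ up to a factor $e^{O(\log^2n)}$, and $F_{n+1}/F_n=\mu+O(n^{-1/2}\log n)$. The starting point is a theorem on arbitrary non-zero complex frieze patterns: some diagonal dividing the polygon into comparable parts carries an entry of at most linear size.

We also obtain results on typical frieze patterns over these rings. In particular, any Conway-Coxeter model with finitely many tiles produces only an exponentially small proportion of them.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Coxeter \cite{CC73} identified the frieze patterns of positive integers with the triangulations of polygons. These patterns are therefore counted by the Catalan numbers. They satisfy a quadratic recursion, and their number in height $n$ is asymptotic to a constant times $4^nn^{-3/2}$. Fontaine \cite{F14} showed that allowing negative entries doubles this number for odd $n$ and leaves it unchanged for even $n$.

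Cuntz and Holm \cite{CH19} proved that every discrete subset of $\CC$ admits only finitely many non-zero frieze patterns of each height. The basic examples are the rings of integers of the fields $\QQ(\sqrt d)$ with $d<0$. By a theorem of Cuntz, Holm and Pagano \cite{CHP}, such a ring has the same non-zero frieze patterns as $\ZZ$ unless it is one of the five Euclidean ones, that is, unless $d\in\{-1,-2,-3,-7,-11\}$.

Much less is known in these five cases. Let $F_n$ be the number of non-zero frieze patterns of height $n$. The values $F_1,\dots,F_4$ computed in \cite{CH19} are
\[
12,\ 55,\ 668,\ 4368\quad(d=-1),\qquad\qquad 12,\ 75,\ 1062,\ 8526\quad(d=-3),
\]
and the finiteness proof gives $F_n\le e^{O(n\log n)}$. Both \cite{CH19} and \cite{CHP} leave the description of these frieze patterns as an open problem. Felikson, Karpenkov, Serhiyenko and Tumarkin \cite{FKST}, extending \cite{MGOT,Sh}, translated them into self-avoiding closed paths in a Farey graph. This graph is non-planar and has infinite degree, so the translation does not by itself give a count.

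In this paper we show that the Catalan recursion survives over all five rings, up to a polynomial factor. Our main result, Theorem \ref{thm:main}, states that for large $n$
\[
\frac1C\sum_{a+b=n}F_aF_b\ \le\ F_n\ \le\ n^C\max_{\substack{a+b=n\\ a,b\ge n/7}}F_aF_b ,
\]
and that, with $\mu=\lim F_n^{1/n}$,
\[
n^{-C}\le\sum_{k\ge n}\frac{F_k}{\mu^{k}}\le \frac{C}{\sqrt n},\qquad
e^{-C\log^2n}\le\frac{F_n}{\mu^n}\le\frac Cn,\qquad
\frac{F_{n+1}}{F_n}=\mu+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
The upper bound for the sum has the same order as for the Catalan numbers. The last formula shows that the dependence on parity, which is permanent over $\ZZ$ and visible in the values above, dies out. We expect that $F_n$ is asymptotic to a constant times $\mu^nn^{-3/2}$, but we do not prove this.

Our second main result concerns combinatorial models. Over $\ZZ$ every non-zero frieze pattern has a cluster consisting of units. Theorem \ref{thm:typical} shows that over the five rings only an exponentially small proportion have a cluster with entries below any fixed bound. Hence dissections into finitely many types of tiles miss almost all frieze patterns.

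There are two main tools. In Section \ref{sec:diag} we find in every non-zero complex frieze pattern a long diagonal with a small entry, which allows us to cut frieze patterns. In Section \ref{sec:sockets} we show that a positive proportion of the edges of any closed path can be modified so that an arbitrary second path can be attached there, which allows us to glue them. Section \ref{sec:glue} turns both operations into inequalities.

Several ideas are borrowed. The normalization in Section \ref{sec:diag} comes from geometric separator theorems \cite{MTTV,HP}. The first step in Proposition \ref{prop:detours} is a variant of a lemma of Benjamini and Schramm \cite{BS}. Upper bounds by joining are familiar for lattice polygons \cite{Ha}, and Section \ref{sec:typical} adapts Kesten's pattern and ratio arguments \cite{Ke}, \cite[Chapter 7]{MS}. For self-avoiding polygons in planar hyperbolic tessellations see \cite{MW,Pa}.

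\section{Frieze patterns and loops}\label{sec:loops}

In this section we fix notation and recall how frieze patterns correspond to closed paths.

\begin{defin}
Let $n\ge0$ and $m=n+3$. A \emph{non-zero frieze pattern} of \emph{height} $n$ over $R\subseteq\CC$ is an array $(c_{i,j})$, where $i\in\ZZ$ and $i\le j\le i+m$, such that
\[
c_{i,i}=c_{i,i+m}=0,\qquad c_{i,i+1}=c_{i,i+m-1}=1,
\]
all other entries lie in $R\setminus\{0\}$, and all complete adjacent $2\times2$ submatrices have determinant $1$. The numbers $c_{i,i+2}$, $0\le i<m$, form its \emph{quiddity cycle}. A \emph{cluster} consists of the entries $c_{i,j}$ on the diagonals of a triangulation of the $m$-gon with vertices $0,\dots,m-1$.
\end{defin}

Put $v_0=(1,0)$, $v_1=(0,1)$ and $v_{j+2}=c_{j,j+2}v_{j+1}-v_j$. By \cite[Proposition 2.4]{CH19},
\begin{equation}\label{eq:vectors}
c_{i,j}=\det(v_i,v_j),\qquad v_{i+m}=-v_i .
\end{equation}
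Conversely, these formulas define a non-zero frieze pattern whenever $v_0,\dots,v_{m-1}$ are pairwise non-proportional and $\det(v_i,v_{i+1})=1$ for all $i$.

From now on $R$ is the ring of integers of $K=\QQ(\sqrt d)$ with $d\in\{-1,-2,-3,-7,-11\}$, and $u=|R^\times|$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $R$ and on auxiliary objects that have been fixed. We write $a\ll b$ for $a\le Cb$, and $a\asymp b$ for $a\ll b\ll a$.

\begin{defin}
For $x,y\in K\cup\{\infty\}$, represented by primitive vectors $v,v'\in R^2$, let $\lambda(x,y)=|\det(v,v')|$. The \emph{Farey graph} has vertex set $K\cup\{\infty\}$, and $x,y$ are adjacent if $\lambda(x,y)=1$. \emph{Paths} are directed and have no repeated vertex; the length of a path is its number of edges. A \emph{loop} of length $m\ge3$ is a sequence $(x_0,\dots,x_{m-1})$ of distinct, cyclically adjacent vertices.
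\end{defin}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] The discrete group $\Gamma=\PGL_2(R)$ preserves $\lambda$ and is transitive on directed edges. The stabilizer of $(0,\infty)$ consists of the $u$ maps $z\mapsto tz$, $t\in R^\times$. The neighbours of $\infty$ are the elements of $R$. Hence the neighbours of any vertex accumulate at that vertex in the Riemann sphere.
\item[(F2)] For a reduced fraction $x=p/q\ne\infty$ put $h(x)=|q|^{-2}\le1$. Then
\[
|x-y|=\lambda(x,y)\sqrt{h(x)h(y)}.
\]
In particular $\sqrt{h(x)h(y)}\le|x-y|\le\lambda(x,y)$ for $x\ne y$.
\item[(F3)] The pairs with $1\le\lambda(x,y)\le T$ form $O(T^4)$ orbits, and each such pair is joined by a path of length $O(1+\log T)$.
\end{enumerate}
For (F3), move the pair to $(\infty,p/q)$ with $|q|\le T$ and reduce $p$ modulo $q$. Every complex number is within a fixed distance $\rho<1$ of $R$, so the Euclidean algorithm for $p/q$ ends after $O(1+\log T)$ steps. Its convergents provide the path.

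The group $\Gamma$ acts freely on loops. Let $L_m$ be the number of orbits of loops of length $m$. Then exactly $uL_m$ loops have a prescribed first edge. The loop $(\infty,0,1,\dots,m-2)$ shows that $L_m>0$. Moreover $L_m$ is finite: if $x_i$ is moved to $\infty$, then $|x_{i+1}-x_{i-1}|\le m-2$ by (F2), so $x_{i-1}$ and $x_i$ leave finitely many choices for $x_{i+1}$.

Given a loop, choose primitive vectors $v_i$ for its vertices, and put $v_m=-v_0$ and $d_i=\det(v_i,v_{i+1})\in R^\times$. For even $m$ we call
\[
\tau=d_0d_1^{-1}d_2d_3^{-1}\cdots d_{m-2}d_{m-1}^{-1}\in R^\times
\]
the \emph{twist} of the loop. It is independent of the choices and invariant under $\Gamma$.

\begin{propo}\label{prop:dict}
Via \eqref{eq:vectors}, an orbit of loops of odd length comes from exactly one non-zero frieze pattern over $R$. An orbit of even length comes from exactly $u$ such patterns if its twist is $1$, and from none otherwise.
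\end{propo}

\begin{proof}
Frieze patterns correspond to $\GL_2(R)$-orbits of sequences of pairwise non-proportional vectors in $R^2$ for which all $d_i$ equal the same unit; the entries are $\det(v_i,v_j)/d_0$. For a fixed loop we thus have to count the rescalings $v_i\mapsto t_iv_i$ by units, with $t_0=1$, that make all $d_i$ equal.

Given $t_1$, the equations $d_0=\dots=d_{m-2}$ determine the other $t_i$. They are independent of $t_1$ for even $i$ and proportional to $t_1$ for odd $i$. For odd $m$ the remaining equation $d_{m-1}=d_0$ therefore determines $t_1$. For even $m$ it is equivalent to $\tau=1$, whatever $t_1$ is.
\end{proof}

\begin{examp}
The quiddity cycle $(1-\ii,1+\ii,2,1-\ii,1+\ii,2)$ from \cite[Example 2.2]{CH19} gives the loop $\big(\infty,\,0,\,-\frac{1+\ii}2,\,-1-\ii,\,-\frac{3+\ii}2,\,-2\big)$.
\end{examp}

\section{Long diagonals with small entries}\label{sec:diag}

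By \cite[Corollary 3.3]{CH19}, some diagonal cutting off a single vertex has an entry of absolute value less than $2$; see also \cite[Section 6]{F14}. For counting we need a diagonal that cuts off a fixed proportion of the vertices. The following result needs no assumption on the size or the arithmetic of the entries, and by \eqref{eq:vectors} it applies to every non-zero frieze pattern over $\CC$.

\begin{theor}\label{thm:diag}
Let $m\ge10$, and let $v_0,\dots,v_{m-1}\in\CC^2$ be pairwise non-proportional with $|\det(v_i,v_{i+1})|=1$ for all $i$ modulo $m$. Then there are indices $i<j$ with
\[
m/5\le j-i\le4m/5\qquad\text{and}\qquad|\det(v_i,v_j)|\le4m .
\]
\end{theor}

\begin{proof}
Let $x_i$ be the point of the Riemann sphere given by $v_i$. Applying an element of $\SL_2(\CC)$, we may assume that all $x_i$ are finite, and that the unit disc has the smallest radius among the closed discs containing at least $m/2$ of them. We use the chordal metric
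\[
\sigma(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}},\qquad
\sigma(x_i,x_j)=\frac{|\det(v_i,v_j)|}{\|v_i\|\,\|v_j\|}.
\]

We claim that a set $Y$ of points $x_i$ with chordal diameter at most $1/4$ has at most $m/2$ elements. This is clear if $Y$ misses the unit disc. If $x\in Y$ and $|x|\le1$, then every $y\in Y$ satisfies
\[
|x-y|\le\tfrac{\sqrt2}{4}\sqrt{1+|y|^2}\le\tfrac{\sqrt2}4\big(\sqrt2+|x-y|\big),
\]
so $|x-y|<4/5$. The claim then follows from the minimality of the unit disc.

Call $i$ \emph{short} if $\|v_i\|^2\le4m$. If neither $i$ nor $i+1$ is short, then $\sigma(x_i,x_{i+1})<1/(4m)$. By the claim, any set of more than $m/2$ cyclically consecutive indices contains a short one. Take a short index $i$. The interval $[i+m/5,i+4m/5]$ contains more than $m/2$ integers, and hence a short index $j$. Then $|\det(v_i,v_j)|\le\|v_i\|\,\|v_j\|\le4m$. Finally reduce $j$ modulo $m$, and exchange $i$ and $j$ if necessary.
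\end{proof}

\begin{remar}
The linear order cannot be improved. In the frieze pattern $c_{i,j}=\sin\frac{(j-i)\pi}m/\sin\frac\pi m$, all entries with $m/5\le j-i\le4m/5$ exceed $m/6$.
\end{remar}

\section{Sockets and detours}\label{sec:sockets}

Gluing two loops along an edge may identify further vertices, and this creates zero entries. In this section we show how to make room for gluing. Let $H$ be the open upper half plane and $\Hb$ its closure in the Riemann sphere.

\begin{defin}
An \emph{arc} is a path from $0$ to $\infty$ whose inner vertices lie in $H$. An \emph{occurrence} of an arc $Q$ in a path or loop $P$ is an element $g\in\Gamma$ such that $gQ$ is a subpath of $P$ and the \emph{disc} $g\Hb$ contains no other vertex of $P$. A \emph{socket} is an occurrence of the arc $(0,\infty)$ of length one.
\end{defin}

\begin{remar}\label{rem:ops}
We shall use three operations.

\noindent(1) At an occurrence $g$ of $Q$ we may replace $gQ$ by $gQ'$ for any arc $Q'$. No vertex is repeated, and $g$ becomes an occurrence of $Q'$.

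\noindent(2) If $g$ is a socket of a loop, we may delete the edge $g(0,\infty)$ and apply the map $z\mapsto1/g^{-1}(z)$, which lies in $\Gamma$. The result is an arc. We call this \emph{opening} the loop at $g$.

\noindent(3) Replacing the edge of a socket $g$ by $g(0,1,\dots,k,\infty)$ increases the length by $k$ and uses only vertices in $g\Hb$.
\end{remar}

\begin{lemma}\label{lem:connected}
Any two vertices $a,b$ in a connected open subset $\Omega$ of the sphere are joined by a path with all vertices in $\Omega$.
\end{lemma}

\begin{proof}
After applying an element of $\Gamma$ and deleting $\infty$ we may assume $\Omega\subseteq\CC$. Fix a curve from $a$ to $b$ in $\Omega$. For small $t>0$ and $\zeta$ on the curve, define a norm on $\CC^2$ by
\[
\|(p,q)\|_\zeta^2=t^{-1}|p-\zeta q|^2+t|q|^2 .
\]
It differs from the standard norm by an element of $\SL_2(\CC)$. By Minkowski's theorem, $R^2$ contains a primitive vector of norm at most $C_0$, where $C_0$ depends only on $R$. For small $t$, the primitive vectors of $a$ and $b$ have this property at $\zeta=a$ and $\zeta=b$ respectively.

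Choose points $a=\zeta_0,\dots,\zeta_N=b$ on the curve such that consecutive norms differ by a factor of at most $2$. Choose vectors $v_k$ as above at these points, the first and last representing $a$ and $b$. Then $|\det(v_k,v_{k+1})|\le2C_0^2$. So the corresponding vertices are equal, or they form a pair in one of finitely many orbits. Fixing a path for each orbit by (F3), we can join them through primitive vectors $\alpha v_k+\beta v_{k+1}$ with $|\alpha|,|\beta|\ll1$. Each such vector $(p,q)$ has norm at most a constant $C_1$ at $\zeta_k$. For $t<C_1^{-2}$ this implies $q\ne0$ and $|p/q-\zeta_k|\le C_1\sqrt t$. Thus for small $t$ we obtain a walk in $\Omega$, and it contains a path.
\end{proof}

\begin{lemma}\label{lem:routing}
Let $\Omega\subseteq\CC\setminus\{0\}$ be a connected open set containing infinitely many neighbours of both $0$ and $\infty$. Let $s\ge0$, and let finitely many disjoint paths in $\Omega$ be given, possibly of length zero. Then some path from $0$ to $\infty$ with inner vertices in $\Omega$ contains the given paths and has $s$ sockets with disjoint discs in $\Omega$.
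\end{lemma}

\begin{proof}
Choose distinct neighbours $a,b\in\Omega$ of $0$ and $\infty$ outside the given paths. Every neighbourhood of $\infty$ contains a translate of $\Hb$ by an element of $R$, so every non-empty open set contains a disc $g\Hb$. Choose disjoint discs $g_1\Hb,\dots,g_s\Hb$ in $\Omega$ that miss $a$, $b$ and the given paths.

We have to join, in this order, the vertex $a$, the given paths, the edges $g_k(0,\infty)$ and the vertex $b$. Remove these pieces and the discs from $\Omega$. The remaining set is open and connected, and by (F1) it contains infinitely many neighbours of each end of each piece. Both properties persist when finitely many more points are removed. Hence Lemma \ref{lem:connected} lets us make the connections one after another, each time avoiding the vertices already used.
\end{proof}

\begin{defin}
A \emph{detour} is a path $D$ from $0$ to $\infty$ with a distinguished socket whose disc contains neither $0$ nor $\infty$. Its support $\supp D$ is the union of this disc and the inner vertices of $D$. If $e=g(0,\infty)$ is an edge of a loop $P$ and $g(\supp D)$ contains no vertex of $P$, we say that $gD$ \emph{fits} at $e$.
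\end{defin}

In this situation, replacing $e$ by $gD$ gives a loop with a socket. The next proposition is the main result of this section.

\begin{propo}\label{prop:detours}
There are $c_0>0$, an integer $\kappa>0$ and a finite set $\Dc$ of detours of length $\kappa+2$ with the following property. Every loop of length $m$ has at least $c_0m$ edges $e$ at which translates $g_eD_e$ with $D_e\in\Dc$ fit, in such a way that the sets $g_e(\supp D_e)$ are pairwise disjoint.
\end{propo}

\begin{proof}
Let $V$ be the vertex set of a loop $P$ of length $m$. We may assume $\infty\notin V$.

\smallskip\noindent
\emph{Step 1: $V$ is sparse near most of its points.} Let $n_j$ be the number of half-open dyadic squares of side $2^{-j}$ that meet $V$, where $j\in\ZZ$. For such a square $S$ and $k\ge1$, let $1+\delta_k(S)$ be the number of its dyadic subsquares of side $2^{-j-k}$ that meet $V$. The sequence $(n_j)$ is non-decreasing and bounded by $m$. Summing over squares of all sizes therefore gives
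\[
\sum_S\delta_k(S)=\sum_{j\in\ZZ}(n_{j+k}-n_j)\le km .
\]

For $x\in V$ choose $j$ with $2h(x)\le2^{-j}<4h(x)$. The \emph{block} of $x$ consists of the square of side $2^{-j}$ containing $x$ and its eight neighbours. Let $N_x(k)$ be the number of squares of side $2^{-j-k}$ in the block that meet $V$. By (F2), vertices with the same $j$ have distance more than $2^{-j-2}$. So each square is one of the nine squares of only boundedly many blocks, and
\[
\sum_{x\in V}\max(N_x(k)-9,0)\le Ckm .
\]
Choose an integer $C_*>9$ with $\sum_{k\ge1}Ck/(C_*k^3-9)\le1/4$. Then all but at most $m/4$ vertices satisfy $N_x(k)\le C_*k^3$ for every $k\ge1$.

Let $\Delta=\{|z|<2\}$. Let $\mathcal Z$ be the family of non-empty compact subsets of $\overline\Delta$ that, for every $k\ge1$, can be covered by $C_*k^3$ closed discs of radius $2^{2-k}$. We have shown that for all but at most $m/4$ vertices $x$,
\begin{equation}\label{eq:sparse}
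Z_x:=\overline\Delta\cap\frac{V-x}{h(x)}\ \in\ \mathcal Z .
\end{equation}
Note that an $\varepsilon$-separated subset of a member of $\mathcal Z$ has $O(\log^3(1/\varepsilon))$ points, for $\varepsilon\le1/2$.

\smallskip\noindent
\emph{Step 2: choice of edges.} For each edge of $P$ select an endpoint with the larger value of $h$, breaking ties arbitrarily. At least $m/2$ vertices are selected. Discard those violating \eqref{eq:sparse}, and those $x$ for which all of $V$ is within distance $h(x)$ of $x$. By (F2), vertices of the second kind have the maximal value of $h$, and their mutual distances equal this value. So there are at most three of them.

At least $m/4-3$ vertices $x$ remain. Each has its own edge $\{x,y\}$ of $P$ with $h(y)\le h(x)$. Let $g\in\Gamma$ have primitive vectors of $x$ and $y$ as its columns, so that $g(\infty)=x$ and $g(0)=y$. Then
\[
f_x(z):=\frac{g(z)-x}{h(x)}=\frac{\theta}{z+\xi},\qquad\text{where }|\theta|=1,\quad|\xi|^2=\frac{h(x)}{h(y)}\ge1 .
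\]

We claim that $|\xi|$ is bounded. The finite vertices of $g^{-1}P$ form a path with one end at $0$, and its steps have Euclidean length at most $1$. Since $x$ was not discarded, this path has a vertex with $|z+\xi|<1$. For each odd $k\le|\xi|$ it therefore has a vertex with $k\le|z+\xi|<k+1$. The images of these vertices under $f_x$ are at least $(|\xi|-1)/2$ points of $Z_x$, with mutual distances at least $(|\xi|+2)^{-2}$. Hence $|\xi|\ll\log^3(|\xi|+2)$, and so $|\xi|\le C_2$ for a constant $C_2$.

\smallskip\noindent
\emph{Step 3: finitely many detours suffice.} Consider all pairs $(f,Z)$ with $Z\in\mathcal Z$ and $f(z)=\theta/(z+\xi)$, where $|\theta|=1$ and $1\le|\xi|\le C_2$. With the Hausdorff metric on $\mathcal Z$ they form a compact space. Fix a pair, and put
\[
\Omega=f^{-1}(\Delta\setminus Z)\setminus\{0,\infty\}.
\]
The set $Z$ has one-dimensional Hausdorff measure zero, so almost every line through a point outside $Z$ misses $Z$. Thus any two points of $\Delta\setminus Z$ can be joined there by two segments, and $\Omega$ is connected.

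Both $f(0)$ and $f(\infty)$ lie in $\Delta$. For large $T$, consider the neighbours $1/b$ of $0$ with $b\in R$ and $T\le|b|\le2T$. Their images under $f$ are $\gg T^2$ points of $\Delta$ with mutual distances $\gg T^{-2}$, and only $O(\log^3T)$ of these lie in $Z$. The same holds for the neighbours $b$ of $\infty$. So Lemma \ref{lem:routing} gives a path from $0$ to $\infty$ through $\Omega$ that has two sockets with disjoint discs in $\Omega$.

Let $W$ be the union of these discs and the inner vertices of the path. The compact set $f(W)$ has positive distance from $Z\cup(\CC\setminus\Delta)$, and this distance is bounded below for all pairs near $(f,Z)$. By compactness there are finitely many paths and one $\delta>0$ such that, for every pair, one of the paths achieves distance at least $\delta$.

There are finitely many orbits of loops of length less than $24$. For each of them we move one edge to $(0,\infty)$ and add a path with two sockets, obtained from Lemma \ref{lem:routing} in the complement of the loop. To allow for both directions of an edge, we also add the reversed images of all our paths under $z\mapsto1/z$. Finally we use the second sockets to make all lengths equal, as in Remark \ref{rem:ops}\,(3). This stays within the sets $W$, and it defines $\Dc$.

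\smallskip\noindent
\emph{Step 4: disjointness.} Let $m\ge24$. For at least $m/4-3\ge m/8$ vertices $x$ we have found a detour fitting at the edge of $x$. Every point of its translated support has distance at most $2h(x)$ from $x$ and at least $\delta h(x)$ from $V$. If the supports belonging to $x$ and $x'$ meet, then
\[
\delta/2\le h(x')/h(x)\le2/\delta,\qquad|x-x'|\le2h(x)+2h(x').
\]
By (F2) only boundedly many $x'$ satisfy this for a given $x$. A greedy choice therefore gives $\gg m$ disjoint supports. For $m<24$ one edge suffices, provided that $c_0\le1/24$.
\end{proof}

\section{Gluing and cutting}\label{sec:glue}

We now derive inequalities for the numbers $L_m$. Let $A_k$ be the number of arcs of length $k$. Let $B_k$ be the number of such arcs with a distinguished socket whose disc lies in $H$.

\begin{lemma}\label{lem:glue}
There are integers $\kappa_1,\kappa_2>0$ such that the following hold.
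\begin{enumerate}
\item[(a)] $A_{m-1}\le uL_m$ and $L_m\ll A_{m+\kappa}$ for $m\ge3$.
\item[(b)] $mL_m\ll B_{m+2\kappa+1}$ for large $m$.
\item[(c)] $\sum_{j+k=s}A_jA_k\le A_{s+\kappa_1}$.
\item[(d)] $\sum_{i+j+k=s}B_iB_jB_k\ll(s+\kappa_2)^2L_{s+\kappa_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Closing an arc by the edge $(\infty,0)$ gives the first inequality. Cyclic relabelling permutes the orbits of loops. So by Proposition \ref{prop:detours} and averaging, there are at least $c_0L_m$ orbits in which a detour from $\Dc$ fits at the first edge. Insert it and open the loop at the new socket. The resulting arc has length $m+\kappa$, and together with the element of $\Dc$ it determines the orbit.

(b) The same averaging gives $\gg mL_m$ pairs consisting of an orbit and an index $j\ne0$, such that detours with disjoint supports fit at the edges $0$ and $j$. Insert both and open at the first socket. The disc of the second socket is moved into $H$. The arc, its socket and the two elements of $\Dc$ determine the pair.

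(c) By Lemma \ref{lem:routing} there is an arc having two sockets with disjoint discs in $H$. Inserting two arcs into these sockets is injective.

(d) By Lemma \ref{lem:routing} there is a loop having three sockets with disjoint discs $\Delta_1,\Delta_2,\Delta_3$. Insert three arcs counted by $B_i,B_j,B_k$, and mark the first vertex $y_\nu\in\Delta_\nu$ of each of their distinguished sockets. The new loop has length $m=s+\kappa_2$, and we label it starting from $y_1$. Record its orbit and the indices of $y_2$ and $y_3$. There are at most $m^2L_m$ possible records.

Two marked loops with the same record differ by an element of $\Gamma$ that maps some point of $\Delta_1\times\Delta_2\times\Delta_3$ into this set. This is a compact set of triples of distinct points, and $\Gamma$ is discrete, so there are finitely many such elements. Finally, the marked loop determines the three arcs, and it leaves at most $u^3$ choices for their sockets.
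\end{proof}

The inequality in the opposite direction rests on Theorem \ref{thm:diag}. The short path along which we cut may meet the loop again, and we deal with this by decomposing into cycles.

\begin{propo}\label{prop:cut}
For all large $m$,
\[
L_m\le m^C\max\{L_sL_t:\ s,t\ge m/6,\ |s+t-m|\le C\log m\}.
\]
\end{propo}

\begin{proof}
Choose representatives for the $O(m^4)$ orbits of pairs with $1\le\lambda\le4m$. By (F3), fix for each of them a joining path $\gamma$ of length $\ell\ll\log m$. By Theorem \ref{thm:diag}, every orbit of loops contains a loop in which some pair $(x_i,x_j)$ is one of the representatives and divides the loop into two paths with lengths in $[m/5,4m/5]$. The indices and the representative can be chosen in $O(m^6)$ ways. It therefore suffices to show, for $a\in[m/5,4m/5]$, that the number of paths $\Pi$ of length $a$ between the ends of $\gamma$ is at most
\begin{equation}\label{eq:half}
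m^C\max\{L_s:\ |s-a|\le C\log m\}.
\end{equation}

In the symmetric difference of the undirected edge sets of $\Pi$ and $\gamma$, every vertex has even degree. This set is non-empty for large $m$, so it is an edge-disjoint union of $r\ge1$ cycles. Since $\Pi$ contains no cycle, each of them contains an edge of $\gamma$. Hence $r\le\ell$. The total length $k$ of the cycles satisfies $|k-a|\le\ell$, and the cycles determine $\Pi$.

Regard each cycle as a loop whose first edge is the earliest edge of $\gamma$ in it. There are at most $2^\ell$ choices for the set of these edges. For a given set and given $k$, Lemma \ref{lem:glue}\,(a) and (c) bound the number of choices for the cycles by
\[
\sum_{k_1+\dots+k_r=k}\ \prod_{\nu=1}^ruL_{k_\nu}\ \le\ C^rA_{k+r\kappa+(r-1)\kappa_1}\ \le\ uC^rL_{k+r\kappa+(r-1)\kappa_1+1}.
\]
As $r\le\ell\ll\log m$, summing over all choices gives \eqref{eq:half}.
\end{proof}

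\begin{propo}\label{prop:growth}
The limit $\mu=\lim L_m^{1/m}$ exists and is finite. The numbers $w_m=L_m\mu^{-m}$ have the following properties.
\begin{enumerate}
\item[(a)] $\sum_{m\ge N}w_m\ll N^{-1/2}$.
\item[(b)] There is $\beta>0$ such that, for every large $M$, some $m\in[M,6M]$ has $w_m\ge m^{-\beta}/e$.
\item[(c)] $w_m\ge e^{-C\log^2m}$ for all $m\ge3$.
\end{enumerate}
\end{propo}

\begin{proof}
We first show by induction that $L_m\le e^{\Lambda(m-\sqrt m)}$ for some $\Lambda\ge1$. For large $m$ the numbers $s,t$ in Proposition \ref{prop:cut} are less than $m$ and satisfy $\sqrt s+\sqrt t\ge1.3\sqrt m$. The induction hypothesis then gives
\[
\log L_m\le C\log m+\Lambda\big(m+C\log m-1.3\sqrt m\big)\le\Lambda(m-\sqrt m)
\]
for $m\ge m_0$, where $m_0$ does not depend on $\Lambda$. We choose $\Lambda$ to cover the cases $m<m_0$.

By Lemma \ref{lem:glue}, the sequence $(A_{k-\kappa_1})$ is supermultiplicative and eventually positive. Fekete's lemma and Lemma \ref{lem:glue}\,(a) now show that $\mu$ exists. Lemma \ref{lem:glue}\,(a) and (c) also give
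\begin{equation}\label{eq:super}
w_sw_t\ll w_{s+t+\kappa_3},\qquad\text{where }\kappa_3=2\kappa+\kappa_1+1 .
\end{equation}

(a) Put $z_0=1/\mu$, $\chi(z)=\sum mL_mz^m$ and $B(z)=\sum B_kz^k$. For $z_0/2\le z<z_0$, Lemma \ref{lem:glue}\,(b) gives $\chi(z)\ll B(z)$; the finitely many small $m$ do not matter, since $B(z)\ge B(z_0/2)>0$. Lemma \ref{lem:glue}\,(d) gives $B(z)^3\ll\chi'(z)$. Hence $(\chi^{-2})'\le-c$, and integrating towards $z_0$ yields
\[
\chi(z)\ll(z_0-z)^{-1/2}.
\]
At $z=z_0(1-\frac1{2N})$ we obtain $N\sum_{N\le m\le2N}w_m\ll\sqrt N$. Now sum over $N,2N,4N,\dots$.

(b) By Proposition \ref{prop:cut} there is $C_3$ such that for every large $m$ we have $w_m\le m^{C_3}w_sw_t$ for some $s,t$ with $m/6\le s,t<m$ and $s+t\ge m-C_3\log m$. Put $\beta=2C_3+1$, and suppose that the assertion fails for a large $M$. Then
\begin{equation}\label{eq:decay}
w_m\le m^{-\beta}e^{-m/(6M)}
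\end{equation}
holds for $M\le m\le6M$. It follows for all $m>6M$ by induction, because then $s,t\ge M$ and
\[
w_m\le m^{C_3}(m/6)^{-2\beta}e^{-(m-C_3\log m)/(6M)}\le\frac{6^{2\beta}}m\,m^{-\beta}e^{-m/(6M)} .
\]
But \eqref{eq:decay} contradicts $w_m^{1/m}\to1$.

(c) For large $m$ apply (b) with $M=m/12$. By \eqref{eq:super} we get $w_m\ge cm^{-\beta}w_t$ for some $t$ with $3\le t\le11m/12$. After $O(\log m)$ such steps the index is bounded.
\end{proof}

\section{Typical frieze patterns}\label{sec:typical}

In this section we show that long loops contain every arc many times. We use this to pass from loops back to frieze patterns, and to rule out models with finitely many tiles.

\begin{propo}\label{prop:pattern}
For every arc $Q$ there is $\varepsilon>0$ such that, for large $m$, at most $e^{-\varepsilon m}L_m$ orbits of loops of length $m$ have fewer than $\varepsilon m$ occurrences of $Q$.
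\end{propo}

\begin{proof}
Let $Q$ have length $q$, let $\delta>0$ be small, and put $r=\lceil\delta m\rceil$. Let $E$ be the number of orbits with fewer than $r$ occurrences. For a representative $P$ of each of them, choose $r$ of the edges given by Proposition \ref{prop:detours}. Insert the detours there, and insert $Q$ into their sockets. Keeping the initial vertex, we obtain a loop $P'$ of length $m+(\kappa+q)r$.

An occurrence of $Q$ in $P'$ that uses only edges of $P$ is an occurrence in $P$, since no vertex was removed. There are $O(r)$ new edges, and each belongs to at most $uq$ occurrences. So $P'$ has at most $Cr$ occurrences, where $C$ is independent of $\delta$. We can recover $P$ and the chosen edges from $P'$ by specifying the $r$ inserted occurrences and their elements of $\Dc$. Since $w_k\ll1$, it follows for large $m$ that
\[
E\Big(\frac{c_0}{2\delta}\Big)^r\le E\binom{\lceil c_0m\rceil}{r}\le2^{Cr}|\Dc|^rL_{m+(\kappa+q)r}\le C_4^r\mu^m,
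\]
with $C_4$ independent of $\delta$. For small $\delta$ this gives $E\le2^{-r}\mu^m$. Proposition \ref{prop:growth}\,(c) completes the proof.
\end{proof}

\begin{lemma}\label{lem:switch}
For large $m$ we have
\[
L_{m-1}L_{m+1}\ge(1-C/m)L_m^2\qquad\text{and}\qquad F_{m-3}=(1+O(1/m))L_m .
\]
\end{lemma}

\begin{proof}
Choose $g_0\in\Gamma$ such that $g_0(0)$, $g_0(\infty)$ and their common neighbours $y_t=g_0(t)$, $t\in R^\times$, lie in $H$. Choose a finite set $Y$ of further vertices in $H$ which meets every closed spherical disc that contains some $y_t$ and a point outside $H$. This is possible: for a fixed small $\eta$, each such disc contains a disc of spherical radius $\eta$ that contains $y_t$ and lies in $H$.

By Lemma \ref{lem:routing} there is an arc $Q_0$ that contains $Y$ and the edge $g_0(0,\infty)$ but no $y_t$. Let $Q_t$ arise from $Q_0$ by inserting $y_t$ into this edge. A \emph{switch} replaces an occurrence of one of these $u+1$ arcs by another of them.

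A switch at $g$ changes the number of occurrences of each of these arcs by $O(1)$. Indeed, only $O(1)$ occurrences share a vertex with the switched arc. The disc of any other occurrence contains a point outside $gH$ and no point of $gY$. So it contains no $gy_t$, and the occurrence survives. The same applies to the inverse switch.

For a loop $P$, let $I(P)$ be the number of occurrences of $Q_0$, and let $J(P)$ be the total number of occurrences of the $Q_t$, $t\in R^\times$. In both cases we ignore the $O(1)$ occurrences containing $x_0$. By Proposition \ref{prop:pattern}, we have $I,J\gg m$ on a set $\mathcal T$ of orbits of length $m$ with $|\mathcal T|\ge(1-e^{-cm})L_m$.

From each $P\in\mathcal T$ there are $uI(P)$ switches that increase the length. A resulting orbit $P'$ is reached at most $J(P')\le J(P)+C$ times in all. There are also $J(P)$ switches that decrease the length, and their results are reached at most $u(I(P)+C)$ times. Hence
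\[
L_{m+1}\ge\sum_{P\in\mathcal T}\frac{uI(P)}{J(P)+C},\qquad
L_{m-1}\ge\sum_{P\in\mathcal T}\frac{J(P)}{u(I(P)+C)} .
\]
The Cauchy-Schwarz inequality gives the first assertion.

For odd $m$ the second assertion follows from Proposition \ref{prop:dict}. For even $m$ let $N_\tau$ be the number of orbits with twist $\tau$. Switching from $Q_t$ to $Q_{t'}$ multiplies the twist by $(t'/t)^{\pm1}$, where the sign depends only on the position. So each of the $J(P)$ occurrences can be switched to produce any prescribed twist $\tau'$. Counting as before,
\[
N_{\tau'}\ge\sum_{P\in\mathcal T\text{ of twist }\tau}\frac{J(P)}{J(P)+C}\ge(1-C/m)\big(N_\tau-e^{-cm}L_m\big).
\]
Take $\tau$ with $N_\tau\ge L_m/u$. As the $N_{\tau'}$ add up to $L_m$, they all equal $(1+O(1/m))L_m/u$. Finally $F_{m-3}=uN_1$ by Proposition \ref{prop:dict}.
\end{proof}

\begin{theor}\label{thm:typical}
For each of the following properties there is $\varepsilon>0$ such that, for large $n$, all but at most $e^{-\varepsilon n}F_n$ non-zero frieze patterns of height $n$ over $R$ have the property.
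\begin{enumerate}
\item[(a)] Fix $k\ge1$. Every cluster contains an entry of absolute value greater than $k$.
\item[(b)] Fix $b_1,\dots,b_k\in R$ such that the continuants of all consecutive subsequences are non-zero. The quiddity cycle contains at least $\varepsilon n$ blocks $(tb_1,t^{-1}b_2,tb_3,\dots)$ of length $k$ with $t\in R^\times$.
\end{enumerate}
\end{theor}

\begin{proof}
Each orbit comes from at most $u$ frieze patterns, and $F_n\asymp L_{n+3}$ by Lemma \ref{lem:switch}. So Proposition \ref{prop:pattern} also holds for frieze patterns, and it remains to choose suitable arcs.

(a) Take a Euclidean triangle with corners in $K$, so large that no point is within distance $k+1$ of all three sides. Let $\Omega_1,\Omega_2,\Omega_3$ be the open $1$-neighbourhoods of the sides. Choose a small disc $g\Hb$ in $\Omega_3$, near the middle of the third side and away from $\Omega_1\cup\Omega_2$. Making connections one after another as in Lemma \ref{lem:routing}, we find a loop through the corners that has the socket $g$ and whose three sections lie in $\Omega_1,\Omega_2,\Omega_3$. Let $Q$ be obtained by opening it at $g$.

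A loop with an occurrence of $Q$ can be moved by $\Gamma$ so that it agrees with this loop except for additional vertices in $gH$. It then also consists of three consecutive sections lying in $\Omega_1,\Omega_2,\Omega_3$. By Sperner's lemma, every triangulation of the $m$-gon has a triangle with one vertex in each section. If the cluster were bounded by $k$, these three vertices would have mutual distances at most $k$ by (F2). This contradicts the choice of the Euclidean triangle.

(b) Start from the standard basis $v_0,v_1$ and put $v_{j+1}=b_jv_j-v_{j-1}$. The determinants $\det(v_i,v_j)$ with $j\ge i+2$ are the continuants in question, so these vectors define a path. Move it into $H$ and extend it to an arc $Q$ by Lemma \ref{lem:routing}. At an occurrence of $Q$, the vectors of the frieze pattern along this path are $t_jMv_j$, with $M\in\GL_2(R)$ and units $t_j$ whose products $t_jt_{j+1}$ are constant. The corresponding quiddity entries are $(t_{j+1}/t_j)b_j$, as required. Each position arises from at most $u$ occurrences.
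\end{proof}

\begin{remar}
Suppose that frieze patterns are built by gluing polygons from a finite list along diagonals, each polygon carrying fixed entries up to units. This is the shape of the Conway-Coxeter model; compare also \cite{Cu}. Triangulating the tiles gives clusters with uniformly bounded entries. So by part (a), such a model yields only an exponentially small proportion of the non-zero frieze patterns over $R$. The hypothesis in part (b) is necessary for a block to appear in large height at all.
\end{remar}

\section{The number of frieze patterns}\label{sec:main}

We can now assemble the main result.

\begin{theor}\label{thm:main}
Let $R$ be the ring of integers of $\QQ(\sqrt d)$ with $d\in\{-1,-2,-3,-7,-11\}$, and let $F_n$ be the number of non-zero frieze patterns of height $n$ over $R$. There are positive constants $\mu$ and $C$ such that for all large $n$:
\begin{enumerate}
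\item[(a)] $\displaystyle C^{-1}\sum_{a+b=n}F_aF_b\le F_n\le n^C\max\{F_aF_b:\ a+b=n,\ a,b\ge n/7\}$;
\item[(b)] $\displaystyle n^{-C}\le\sum_{k\ge n}F_k\mu^{-k}\le Cn^{-1/2}$;
\item[(c)] $e^{-C\log^2n}\mu^n\le F_n\le Cn^{-1}\mu^n$;
\smallskip
\item[(d)] $|F_{n+1}/F_n-\mu|\le Cn^{-1/2}\log n$.
\end{enumerate}
\end{theor}

\begin{proof}
All $F_n$ are positive, so Lemma \ref{lem:switch} gives $F_n\asymp L_{n+3}$ for $n\ge0$. Thus (b) and the lower bound in (c) follow from Proposition \ref{prop:growth}.

Put $\varphi_m=\log(w_{m+1}/w_m)$. Lemma \ref{lem:switch} gives $\varphi_m\ge\varphi_{m-1}-C/m$ for large $m$. Summing twice, we find for $0\le k\le m/2$ and both signs that
\begin{equation}\label{eq:convex}
\log w_{m\pm k}\ \ge\ \log w_m\pm k\varphi_m-Ck^2/m .
\end{equation}
Choose the sign for which $\pm\varphi_m=|\varphi_m|$. By Proposition \ref{prop:growth}, both logarithms in \eqref{eq:convex} are $O(\log^2m)$. Taking $k=\lceil\sqrt m\log m\rceil$ gives $|\varphi_m|\ll m^{-1/2}\log m$. Together with the second assertion of Lemma \ref{lem:switch}, this proves (d).

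With the same sign, \eqref{eq:convex} shows that $w_{m\pm k}\gg w_m$ for all $k\le\sqrt m$. Proposition \ref{prop:growth}\,(a) then gives $\sqrt m\,w_m\ll m^{-1/2}$, which is the upper bound in (c).

By (d), shifting an index by $j$ changes $F_n$ or $L_m$ by a factor of at most $C^{|j|}$. The first inequality in (a) now follows from Lemma \ref{lem:glue}\,(a) and (c), where the shift is bounded. The second follows from Proposition \ref{prop:cut}, where the shift is $O(\log n)$.
\end{proof}

\begin{corol}
We have $\log\mu=\frac1n\log F_n+O\big(\frac{\log^2n}{n}\big)$. In particular, $\mu$ is a computable real number.
\end{corol}

\begin{proof}
The estimate follows from Theorem \ref{thm:main}\,(c). Each $F_n$ can be found by a finite search, by the bound in Section \ref{sec:loops}.
\end{proof}

\begin{remar}
(1) For the rings of integers of all other imaginary quadratic fields, \cite{CHP,F14} show that $F_{n+1}/F_n$ tends to $8$ along even $n$ and to $2$ along odd $n$. So among these rings, the quotient converges exactly for the Euclidean ones.

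\noindent(2) The value of $\mu$ and the exact exponent remain open. If $F_n\asymp\mu^nn^{-3/2}$, as we expect, then the upper bound in Theorem \ref{thm:main}\,(b) is sharp. Our lower bound does not reach this exponent, because Proposition \ref{prop:cut} loses a constant factor for each edge of the cutting path.
\end{remar}

\end{document}
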